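\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{TheoremABC}{Theorem}
\renewcommand{\theTheoremABC}{\Alph{TheoremABC}}
\newtheorem{CorollaryABC}[TheoremABC]{Corollary}
\newtheorem{Lemma}{Lemma}[subsection]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\we}{\wedge}
\newcommand{\ot}{\otimes}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\bw}[1]{{\textstyle\bigwedge}^{#1}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sEnd}{\underline{\operatorname{End}}}
\newcommand{\Ext}{\operatorname{Ext}}

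\title{Compatible Poisson Brackets of Type $q_{5,2}$\\
and Cubics through Elliptic Scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Markarian and Polishchuk showed that two elliptic linear sections of $G(2,5)$
define compatible Feigin--Odesskii brackets on $\PP^4$ exactly when they lie on
a common two-dimensional linear section. We give a short proof, which reduces
the theorem to the fact that two cubics without a common factor cannot both
contain two distinct quintic surfaces. The same argument proves their
conjecture on the bivector fields commuting with such a bracket.
\end{abstract}

\section{Introduction}

Throughout, the ground field $\kk$ is algebraically closed and has
characteristic zero.

The subject of this paper is the compatibility criterion of Markarian and
Polishchuk \cite{MP-G25} for Feigin--Odesskii brackets on $\PP^4$. If $\VV$ is
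a stable bundle of rank $k$ and degree $n>0$ on an elliptic curve $E$, then
$\PP H^0(E,\VV)^*$ carries a Poisson structure, canonical up to a scalar, called
an FO bracket of type $q_{n,k}$ (see \cite{FO,P98}).

One says that Poisson bivectors $\Pi$ and $\Pi'$ are \emph{compatible} when
their Schouten bracket $[\Pi,\Pi']$ is zero. Linear families of compatible
brackets of type $q_{n,1}$ were found by Odesskii and Wolf \cite{OW}. Hua and
Polishchuk \cite{HP} obtained these families, and others of higher rank, by
moving the elliptic curve in the anticanonical system of a surface. The converse
problem, to produce a surface from a compatible pair, was solved by Markarian
and Polishchuk for type $q_{n,1}$ in \cite{MP} and for type $q_{5,2}$ in
\cite{MP-G25}.

To state the latter result, fix a vector space $V$ of dimension $5$ and a
generator of $\det(V)$. Call a $5$-dimensional subspace $W\subset\bw2V$
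\emph{admissible} if the scheme
\[
E_W:=G(2,V)\cap\PP W\subset\PP\big(\bw2V\big)
\]
is an elliptic curve. This is a nonempty open condition on $W$. The dual of the
universal subbundle restricts to a stable bundle $\VV$ of rank $2$ and degree
$5$ on $E_W$, with $H^0(\VV)=V^*$ (see Lemma~\ref{scroll-lem}). We write $\Pi_W$
for the resulting FO bracket on $\PP V$.

There is also an elementary way to attach a bivector field to $W$. For
$0\ne v\in V$, the wedge product is a nondegenerate symmetric form on the
$6$-dimensional space $\bw2(V/v)$, so five vectors in this space have a cross
product. Letting $v$ vary, we get a linear map
\[
\pi\colon\ \bw5\big(\bw2V\big)\to H^0\big(\PP V,\bw2T\big)
\]
(see \eqref{pi-eq}), which is the map $\pi_{5,2}$ of \cite{MP-G25}.

\begin{TheoremABC}[\cite{MP-G25}]\label{ThmA}
If $W$ is admissible, then $\Pi_W=\pi(\la_W)$ for a generator $\la_W$ of
$\bw5W$.
\end{TheoremABC}

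We prove this by showing that both sides vanish on the quintic scroll
$S_W\subset\PP V$ swept out by the lines parametrized by $E_W$, and that this
property determines a bivector field up to a scalar. In \cite{MP-G25} the proof
goes through higher products on $G(2,V)$, Poisson structures on relative moduli
of complexes, and a plethysm computation.

Our main goal is a new proof of the following theorem.

\begin{TheoremABC}[\cite{MP-G25}]\label{ThmB}\quad
\begin{enumerate}\itemsep=0pt
\item[$(i)$] Let $W$ and $W'$ be admissible. Then $[\Pi_W,\Pi_{W'}]=0$ if and
only if $\dim(W\cap W')\ge4$.
\item[$(ii)$] Let $(W_i)$ be a family of admissible subspaces. Then
$[\Pi_{W_i},\Pi_{W_j}]=0$ for all $i$, $j$ if and only if the $W_i$ lie in a
common $6$-dimensional subspace or contain a common $4$-dimensional subspace.
\end{enumerate}
\end{TheoremABC}

The condition in (i) says that $E_W$ and $E_{W'}$ lie on a (possibly singular)
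del Pezzo surface $G(2,V)\cap\PP U$, where $\dim U=6$.

Here is why it is necessary. A bivector field $B$ on $\PP V$ and an element
$w\in\bw2V$ give a cubic form $B\we w$. The key point is that
\emph{if $[\Pi_W,B]=0$, then the cubics $B\we w$ with $w\in W$ vanish on $S_W$}
(Proposition~\ref{key-prop}). For $B=\Pi_{W'}$ these cubics vanish on $S_{W'}$
as well, and they form a space isomorphic to $W/(W\cap W')$. Since
$5+5>3\cdot3$, B\'ezout's theorem shows that this space has dimension at most
$1$.

The idea of evaluating the Schouten bracket at the zeros of one of the two
bivectors is taken from \cite{MP,MP-G25}, and the pointwise condition
\eqref{ker-eq} that it yields appears, for generic points of $S_W$, in
\cite[Section~3.4]{MP-G25}. There it is derived from the description of conormal
Lie algebras in \cite{GM}, and is then combined with a study of the rank
stratification of $\Pi_{W'}$, of the lines on its degeneracy quintic, and of a
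distribution on $G(2,V)$. We need none of these. Our new steps are to strengthen
the pointwise condition, using the absence of anticanonical sections on $S_W$,
and to pass to cubics. Sufficiency of the condition in (i) is immediate from
Theorem~\ref{ThmA}, so the construction of compatible brackets in \cite{HP} is
not needed either. The only facts about FO brackets that we take from the
literature are the Jacobi identity and the general formula \eqref{MP-eq}, which
can serve as their definition.

\begin{CorollaryABC}[\cite{MP-G25}]\label{CorC}
A family of pairwise compatible brackets $\Pi_W$ spans a space of dimension at
most $6$, and this bound is attained.
\end{CorollaryABC}

Since Proposition~\ref{key-prop} applies to an arbitrary $B$, a few more lines
give the following result, whose last assertion is \cite[Conjecture~D]{MP-G25}.

\begin{TheoremABC}\label{ThmD}
Let $W$ be admissible, and put $T_W:=\big(\bw4W\big)\we\big(\bw2V\big)\subset
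\bw5\big(\bw2V\big)$. Then $\pi$ maps $T_W$ isomorphically onto the space of all
bivector fields $B$ on $\PP V$ with $[\Pi_W,B]=0$. In particular,
$[\Pi_W,\pi(\xi)]=0$ if and only if $\xi\in T_W+\ker(\pi)$.
\end{TheoremABC}

\section{Generalities}

\subsection{FO brackets and residues}

Let $\VV$ be a stable bundle of positive degree on an elliptic curve $E$. We
trivialize $\omega_E$, so that we can take residues and identify
$H^1(\VV^\vee)$ with $H^0(\VV)^*$. The cotangent space to $\PP H^0(\VV)^*$ at a
point $\phi$ is $\phi^\perp\subset H^0(\VV)$. By \cite[Lemma~2.1]{HP}, the FO
bracket is given by
\begin{equation}\label{MP-eq}
\Pi_\phi(s_1\we s_2)=\pm\lan\phi,MP(s_1,\phi,s_2)\ran,\qquad
s_1,s_2\in\phi^\perp,
\end{equation}
where $MP(s_1,\phi,s_2)\in H^0(\VV)/\lan s_1,s_2\ran$ is the Massey product of
$\OO\xrightarrow{s_2}\VV\xrightarrow{\phi}\OO[1]\xrightarrow{s_1}\VV[1]$.

In \v Cech terms this means the following. Take an affine cover $E=U_0\cup U_1$
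and a section $\tilde\phi$ of $\VV^\vee$ over $U_0\cap U_1$ representing $\phi$.
Write
\[
\tilde\phi(s_2)=a_0-a_1,\qquad s_1\ot\tilde\phi=b_0-b_1,
\]
with $a_i\in\OO(U_i)$ and $b_i\in\End(\VV|_{U_i})$. Then the sections
$b_is_2-a_is_1$ glue to a global section of $\VV$, which represents the Massey
product.

\begin{Lemma}\label{res-lem}
Let $D\subset E$ be a finite set, and let $\phi\neq0$ have the form
$\lan\phi,s\ran=\sum_{p\in D}v_p(s(p))$ with $v_p\in\VV|_p^*$. Let
$s_1,s_2\in H^0(\VV)$ satisfy $v_p(s_1(p))=v_p(s_2(p))=0$ for all $p\in D$.
Suppose that $b\in H^0(\sEnd(\VV)(D))$ has residue $s_1(p)\ot v_p$ at each
$p\in D$. Then $bs_2$ is regular and
\[
\Pi_\phi(s_1\we s_2)=\pm\lan\phi,bs_2\ran.
\]
\end{Lemma}

\begin{proof}
Let $U_0=E\setminus D$ and let $U_1$ be an affine neighborhood of $D$. The class
$\phi$ is represented by any $\tilde\phi\in H^0(U_1,\VV^\vee(D))$ with residues
$v_p$. Both $\tilde\phi(s_2)$ and $b-s_1\ot\tilde\phi$ are regular on $U_1$, so
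we may take $a_0=0$ and $b_0=b$.
\end{proof}

\subsection{Bivector fields on $\PP^4$ and cubics}

We use the same letter for a nonzero vector and for the corresponding point of
the projective space. The bundle $T(-1)$ on $\PP V$ has fibers $V/v$ and
determinant $\OO(1)$. Put $\FF:=\bw2(T(-1))$. The wedge product
$\FF\ot\FF\to\OO(1)$ is symmetric and nondegenerate; orthogonality of bivectors
will always refer to it. We have
\[
\bw2T=\FF(2),\qquad\FF\simeq\Omega^2(3),\qquad\det(\FF)\simeq\OO(3),
\]
and
\begin{equation}\label{Bott-eq}
H^0(\FF)=\bw2V,\qquad H^0(\FF(-1))=0,\qquad\Ext^1(\FF,\OO)=0,\qquad
\End(\FF)=\kk.
\end{equation}
The first three equalities are cases of Bott's formula
\cite[Chapter~I, Section~1.1]{OSS}. For the last one, note that an endomorphism
of $\FF$ is determined by its action on $\bw2V$. This action preserves the
subspaces $v\we V$, hence their pairwise intersections $\lan v\we v'\ran$, so it
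is scalar.

A bivector field $B$ is thus the same thing as a morphism $\FF\to\OO(3)$,
$\zeta\mapsto B\we\zeta$. In particular, every $\eta\in\bw2V$ gives a cubic form
$B\we\eta$. The map $\pi$ is defined by
\begin{equation}\label{pi-eq}
\pi(w_1\we\dots\we w_5)\we\zeta=\det(w_1,\dots,w_5,\zeta),
\end{equation}
where $w_i\in\bw2V=H^0(\FF)$, $\zeta$ is a local section of $\FF$, and the
right-hand side is a local section of $\det(\FF)\simeq\OO(3)$.

\section{FO brackets and elliptic quintic scrolls}

In this section $W$ is admissible and $E=E_W$. For $p\in E$ we denote by
$\La_p=\VV|_p^*\subset V$ the corresponding $2$-dimensional subspace, and we put
$S=S_W:=\bigcup_{p\in E}\PP\La_p$. We choose a generator $\la_W$ of $\bw5W$ and
put $P=P_W:=\pi(\la_W)$.

\subsection{The scroll and its ideal}

The elliptic quintic scroll and the resolution \eqref{res-eq} of its ideal are
classical (see, e.g., \cite{DES}). We include proofs because we need the
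statements for every admissible $W$.

\begin{Lemma}\label{scroll-lem}\quad
\begin{enumerate}\itemsep=0pt
\item[$(i)$] The curve $E$ spans $\PP W$, the bundle $\VV$ is stable of degree
$5$, and $V^*\to H^0(\VV)$ is an isomorphism.
\item[$(ii)$] The map $\PP(\VV^\vee)\to\PP V$ is a closed embedding. Its image
$S$ has degree $5$ and determines~$W$.
\item[$(iii)$] One has $H^0\big(S,\bw2T_S\big)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Like $G(2,V)$, the curve $E$ has degree $5$ and is cut out by quadrics. A
curve in $\PP^3$ cut out by quadrics has degree at most $4$, so $E$ spans
$\PP W$.

If $\VV$ is not stable, it has a quotient line bundle $M$ of degree at most $2$.
Since $h^0(M)\le2$, all the lines $M|_p^*\subset\La_p$ lie in one
$2$-dimensional subspace $A\subset V$. Then $W$ is a subspace of codimension $2$
in $A\we V$. But $\PP(A\we V)$ meets $G(2,V)$ in the $4$-dimensional variety of
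lines meeting $\PP A$, so $\dim E\ge2$, a contradiction. Hence $\VV$ is stable
and $h^0(\VV)=5$. If $V^*\to H^0(\VV)$ had a kernel, we would have
$W\subset\bw2H$ for a hyperplane $H\subset V$. This is impossible, since
$G(2,H)$ is a hypersurface in $\PP\big(\bw2H\big)$.

(ii) For an effective divisor $D$ of degree $2$, stability gives
$H^1(\VV(-D))=0$, so
\begin{equation}\label{surj-eq}
H^0(\VV)\to H^0(\VV|_D)\quad\text{is surjective.}
\end{equation}
Every subscheme of length $2$ in $\PP(\VV^\vee)$ lies over such a divisor, so
our map is an embedding, and $\deg S=\deg\VV=5$. Every map $\PP^1\to E$ is
constant, so the $\PP\La_p$ are the only lines on $S$. Thus $S$ determines $E$,
and hence $W$.

(iii) As $T_E$ is trivial, $\bw2T_S\simeq T_{S/E}$. The direct image of this
bundle on $E$ is the bundle of traceless endomorphisms of $\VV$, which has no
sections by stability.
\end{proof}

For $v\in S$, we write $T_v=T_v\PP V$ and denote by $L_v\subset\bw2T_v$ the
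orthogonal of the image of $W$ in $\bw2(V/v)\simeq\bw2T_v$.

\begin{Lemma}\label{lin-lem}
The zero scheme of $P$ is the reduced surface $S$. For every $v\in S$, the
derivative $\ell\colon T_v\to\bw2T_v$ of $P$ at $v$ has kernel $T_vS$ and image
$L_v$. Moreover, there are a basis $e_1$, $e_2$ of $T_vS$ and a constant
$c\ne0$ such that
\begin{equation}\label{lin-eq}
\ell(x)\equiv c\,e_2\we x \mod e_1\we T_v\qquad\text{for all }x\in T_v.
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{pi-eq}, $P$ vanishes at $v$ exactly when $W\to\bw2(V/v)$ is not
injective. The kernel $W\cap(v\we V)$ consists of decomposable bivectors, so its
projectivization is the set of $p\in E$ with $v\in\La_p$. This set is empty for
$v\notin S$ and is a single point $p$ for $v\in S$. Fix $v\in S$. Then the image
$\overline W$ of $W$ in $\bw2(V/v)$ has dimension $4$, and $\dim L_v=2$.

Choose a local frame $f$, $g$ of $\VV^\vee\subset V\ot\OO_E$ near $p$ with
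$f(p)=v$. Put $e_1=g(p)$ and $e_2=f'(p)$, where the prime denotes the derivative
in a local parameter. Since $\PP(\VV^\vee)\to\PP V$ is an embedding, $e_1$ and
$e_2$ give a basis of $T_vS$. We identify $T_v$ with a complement to $v$ in $V$
containing $e_1$ and $e_2$. The affine tangent space to $G(2,V)$ at $p$ is
$\La_p\we V$. As $E$ is smooth, $W\cap(\La_p\we V)$ is spanned by $v\we e_1$ and
$(f\we g)'(p)=e_2\we e_1+v\we g'(p)$. Since $\La_p\we V$ is the preimage of
$e_1\we T_v$ under $\bw2V\to\bw2(V/v)$, we get
\begin{equation}\label{transv-eq}
\overline W\cap(e_1\we T_v)=\lan e_1\we e_2\ran.
\end{equation}

In the affine chart $x\mapsto v+x$, $x\in T_v$, all fibers of $\FF$ are
identified with $\bw2T_v$, and the section $w_1=v\we e_1\in W$ takes the value
$e_1\we x$ at $x$. Write $\la_W=w_1\we\dots\we w_5$. The linear part of
\eqref{pi-eq} is
\[
\ell(x)\we\zeta=\det(e_1\we x,\overline w_2,\dots,\overline w_5,\zeta),
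\]
where the images $\overline w_2,\dots,\overline w_5$ form a basis of
$\overline W$. So $\ell(x)$ is orthogonal to $\overline W$ and to $e_1\we x$,
and by \eqref{transv-eq} it is zero exactly for $x\in\lan e_1,e_2\ran$. This
gives the kernel and the image of $\ell$. It also shows that the zero scheme of
$P$ has the same tangent spaces as its smooth support $S$, so it equals $S$.

The $3$-dimensional space $e_1\we T_v$ is its own orthogonal, and by
\eqref{transv-eq} it spans $\bw2T_v$ together with $\overline W$. Hence
$L_v\cap(e_1\we T_v)=0$. Therefore $x\mapsto\ell(x)$ and $x\mapsto e_2\we x$
both induce injective linear maps $T_v/T_vS\to\bw2(T_v/e_1)$. Their values at
each $x$ are proportional, because $\dim T_v/e_1=3$ and
$\ell(x)\we e_1\we e_2=\ell(x)\we e_1\we x=0$. So the two maps are proportional,
which is \eqref{lin-eq}.
\end{proof}

\begin{Corollary}\label{ideal-cor}\quad
\begin{enumerate}\itemsep=0pt
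\item[$(i)$] The map $\eta\mapsto P\we\eta$ induces an isomorphism
$\bw2V/W\simeq H^0(\II_S(3))$.
\item[$(ii)$] Every nonzero cubic form vanishing on $S$ is irreducible.
\item[$(iii)$] Every bivector field on $\PP V$ vanishing on $S$ is a constant
multiple of $P$.
\end{enumerate}
\end{Corollary}

\begin{proof}
We use the Hilbert--Burch theorem \cite[Theorem~20.15]{Eis}: if the maximal
minors of an $(r+1)\times r$ matrix over a regular local ring generate an ideal
of codimension $2$, then the matrix is injective and these minors identify its
cokernel with that ideal. By Lemma~\ref{lin-lem}, it gives an exact sequence
\begin{equation}\label{res-eq}
0\to W\ot\OO\to\FF\xrightarrow{\ P\we\ }\II_S(3)\to0.
\end{equation}
Together with \eqref{Bott-eq}, this gives (i) and $H^0(\II_S(2))=0$. The latter
implies (ii), since $S$ is irreducible. A bivector field $B$ vanishing on $S$
defines a morphism $\FF\to\II_S(3)$. Since $\Ext^1(\FF,\OO)=0$, it lifts to an
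endomorphism of $\FF$, which is a scalar. This proves (iii).
\end{proof}

\subsection{Proof of Theorem \ref{ThmA}}

By Corollary~\ref{ideal-cor}\,(iii), we only have to show that $\Pi=\Pi_W$
vanishes on $S$ and is not identically zero.

Let $0\ne\phi\in\La_p$. If $s_1(p)=0$, then Lemma~\ref{res-lem} applies with
$D=\{p\}$, $b=0$ and any $s_2\in\phi^\perp$. So the kernel of the skew form
$\Pi_\phi$ on the $4$-dimensional space $\phi^\perp$ contains the
$3$-dimensional space $H^0(\VV(-p))$. The rank of a skew form is even, hence
$\Pi_\phi=0$.

Next, fix $p\in E$ and nonzero $y\in\VV|_p$, $v_p\in\La_p$ with $v_p(y)=0$. Since
$\VV$ is simple, the connecting map $\End(\VV|_p)\to H^1(\sEnd(\VV))\simeq\kk$
is the trace. So there is $b\in H^0(\sEnd(\VV)(p))$ with residue $y\ot v_p$. This
residue is not scalar, hence $b(q)$ is not scalar for some $q\ne p$. Choose
$z\in\VV|_q$ and $v_q\in\La_q$ with $v_q(z)=0$ and $v_q(b(q)z)\ne0$. By
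\eqref{surj-eq}, $\phi:=v_p+v_q$ is nonzero, and there are sections $s_1$, $s_2$
with
\[
s_1(p)=y,\qquad s_1(q)=0,\qquad s_2(p)=0,\qquad s_2(q)=z.
\]
The value of $bs_2$ at $p$ lies in the image $\lan y\ran$ of the residue of $b$,
so it is killed by $v_p$. Now Lemma~\ref{res-lem} with $D=\{p,q\}$ gives
$\Pi_\phi(s_1\we s_2)=\pm v_q(b(q)z)\ne0$. \qed

\medskip

From now on we scale $\la_W$ so that $\Pi_W=P_W$. In particular, $[P,P]=0$.

\begin{Corollary}\label{if-cor}
One has $[P,\pi(\xi)]=0$ for all $\xi\in T_W$.
\end{Corollary}

\begin{proof}
By linearity we may assume that $\xi=w_1\we\dots\we w_4\we\eta$, where
$\la_W=w_1\we\dots\we w_5$. The subspace $\lan w_1,\dots,w_4,w_5+t\eta\ran$ is
admissible for all but finitely many $t\in\kk$. For these $t$ the bivector
$P+t\pi(\xi)$ is Poisson by Theorem~\ref{ThmA}. It remains to take the
coefficient of $t$ in its Schouten square.
\end{proof}

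\subsection{The Schouten bracket along the scroll and proof of
Theorem \ref{ThmB}}

\begin{Proposition}\label{key-prop}
Let $B$ be a bivector field on $\PP V$ with $[P,B]=0$. Then for every $w\in W$
the cubic $B\we w$ vanishes on $S$.
\end{Proposition}

\begin{proof}
Fix $v\in S$. Complete the vectors of Lemma~\ref{lin-lem} to a basis
$e_1,\dots,e_4$ of $T_v$, and let $x_1,\dots,x_4$ be the corresponding affine
coordinates centered at $v$. Up to an overall sign, the Schouten bracket of $P$
with a local bivector field $C$ is
\[
[P,C]=\sum_i\big(\partial_iP\we\iota_iC+\partial_iC\we\iota_iP\big),
\]
where $\iota_i$ is the contraction with $dx_i$. Since $P$, $\partial_1P$ and
$\partial_2P$ vanish at $v$, we get $[P,C]_v=\delta(C_v)$, where
\[
\delta\colon\ \bw2T_v\to\bw3T_v,\qquad
\delta(\beta)=\ell(e_3)\we\iota_3\beta+\ell(e_4)\we\iota_4\beta.
\]
We claim that
\begin{equation}\label{ker-eq}
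\ker(\delta)=L_v\oplus\bw2T_vS.
\end{equation}
Clearly $\delta(e_1\we e_2)=0$. Differentiating $[P,P]=0$ gives
$[P,\partial_iP]=0$, so $\delta(L_v)=0$. By \eqref{lin-eq}, the sum in
\eqref{ker-eq} is direct, and
\begin{gather*}
\delta(e_1\we e_3)=-c\,e_1\we e_2\we e_3,\qquad
\delta(e_1\we e_4)=-c\,e_1\we e_2\we e_4,\\
\delta(e_3\we e_4)\equiv2c\,e_2\we e_3\we e_4\mod e_1\we\bw2T_v.
\end{gather*}
These three vectors are independent, so $\dim\ker(\delta)\le3$, and the claim
follows.

The spaces $L_v$ have constant dimension, so they form a subbundle
$L\subset\bw2T|_S$. By \eqref{ker-eq}, $B|_S$ is a section of the subbundle
$L\oplus\bw2T_S$. Its second component is zero by Lemma~\ref{scroll-lem}\,(iii).
Thus $B_v\in L_v$ for all $v\in S$, which is our assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
(i) If $\dim(W\cap W')\ge4$, then $\la_{W'}\in T_W$, and $[P_W,P_{W'}]=0$ by
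Corollary~\ref{if-cor}.

Conversely, suppose that $[P_W,P_{W'}]=0$ and $\dim(W\cap W')\le3$. Choose
$w_1,w_2\in W$ independent modulo $W'$. By Corollary~\ref{ideal-cor} applied to
$W'$, the cubics $P_{W'}\we w_1$ and $P_{W'}\we w_2$ vanish on $S_{W'}$ and are
irreducible and not proportional. So they intersect in a surface of degree $9$.
By Proposition~\ref{key-prop}, they vanish on $S_W$ too. But $S_W$ and $S_{W'}$
are distinct irreducible surfaces of degree $5$, by
Lemma~\ref{scroll-lem}\,(ii). This is a contradiction.

(ii) By (i), each of the two conditions is sufficient. Conversely, suppose that
the $W_i$ are distinct, at least two in number, and meet pairwise in dimension
$4$. Put $K=W_1\cap W_2$ and $U=W_1+W_2$. If $W_i\not\supset K$, then $W_i$ is
the sum of its distinct hyperplanes $W_i\cap W_1$ and $W_i\cap W_2$, so
$W_i\subset U$. Suppose that $W_i\not\supset K$ and $W_j\not\subset U$ for some
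$i$ and $j$. Then $W_i\subset U$ and $W_j\cap U=K$, so
$W_i\cap W_j\subset W_i\cap K$ has dimension at most $3$, a contradiction. Hence
all the $W_i$ contain $K$, or all lie in $U$.
\end{proof}

\subsection{Proofs of Theorem \ref{ThmD} and Corollary \ref{CorC}}

\begin{proof}[Proof of Theorem \ref{ThmD}]
Write $\la_W=w_1\we\dots\we w_5$. The space $T_W$ consists of the elements
\[
\xi=\sum_{i=1}^5w_1\we\dots\we w_{i-1}\we\eta_i\we w_{i+1}\we\dots\we w_5,
\qquad\eta_i\in\bw2V,
\]
and \eqref{pi-eq} gives
\[
\pi(\xi)\we w_i=-P\we\eta_i,\qquad i=1,\dots,5.
\]
If $\pi(\xi)=0$, then all $\eta_i$ lie in $W$ by Corollary~\ref{ideal-cor}\,(i).
So $\xi$ is a multiple of $\la_W$, and $\xi=0$ because $P\neq0$. Thus $\pi$ is
injective on $T_W$. By Corollary~\ref{if-cor}, all elements of $\pi(T_W)$
commute with $P$.

Now let $[P,B]=0$. By Proposition~\ref{key-prop} and
Corollary~\ref{ideal-cor}\,(i), we can write $B\we w_i=-P\we\eta_i$ for some
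$\eta_i\in\bw2V$. For the corresponding $\xi$, the field $B-\pi(\xi)$ is
everywhere orthogonal to $W$. Outside $S$ the orthogonal of $W$ is spanned by
$P$, so $B-\pi(\xi)=hP$ for a regular function $h$ on $\PP V\setminus S$. Since
$S$ has codimension $2$, this function is constant, and
$B=\pi(\xi+h\la_W)\in\pi(T_W)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorC}]
By Theorem~\ref{ThmB}\,(ii), the elements $\la_{W_i}$ of a compatible family lie
in $\bw5U$ with $\dim U=6$, or in $\big(\bw4K\big)\we\big(\bw2V\big)$ with
$\dim K=4$. Both spaces have dimension $6$, which gives the bound. If $U$ is a
$6$-dimensional space containing an admissible $W$, then a generic hyperplane
$W'\subset U$ is admissible, so the elements $\la_{W'}$ span
$\bw5U\subset T_W$. The corresponding brackets are pairwise compatible, and they
span a $6$-dimensional space because $\pi$ is injective on $T_W$.
\end{proof}

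\end{document}
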